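\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\bs}{\boldsymbol}
\newcommand{\bl}{{\bs\ell}}
\newcommand{\bn}{{\bs\nu}}
\newcommand{\bmu}{{\bs\mu}}
\newcommand{\bis}{{\mathsf b}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\gl}{{\mathfrak{gl}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
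\DeclareMathOperator{\cdet}{cdet}

\begin{document}

\title[Bispectral duality and automorphisms of the Weyl algebra]
{Bispectral and Gaudin Dualities\\ for Automorphisms of the Weyl Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a space of quasi-polynomials $p(x)e^{\la x}$. Mukhin, Tarasov and
Varchenko showed that interchanging $x$ and $\p$ in the differential operator of
$V$ gives the operator of another such space, with degrees and exponents
interchanged. We extend this theorem to functions $p(x)e^{P(x)}$ with arbitrary
polynomials $P$, and to a class of operators preserved by all automorphisms and
anti-automorphisms of the Weyl algebra. The operators of this class with given
exponents form a finite set. We count them, with multiplicities, for all values
of the parameters.

As an application, we attach a family of Gaudin models to every ordered
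arrangement of lines in the plane, and we identify their critical points and
Bethe vectors. The $(\gl_N,\gl_M)$ duality is the case of $N$ horizontal and $M$
vertical lines.
\end{abstract}

\maketitle

\section{Introduction}

Let $V=\langle p_{ij}(x)e^{\la_ix}\rangle$ be a space of quasi-polynomials with
singular points $z_a$, and let $D$ be its regularized fundamental operator. Thus
$D$ lies in the Weyl algebra $A=\C\langle x,\p\rangle$. The main theorem of
\cite{MTV1} describes the image of $D$ under the anti-automorphism
$\bis:x^i\p^j\mapsto x^j\p^i$. The kernel of $\bis(D)$ is an integral transform of
$V$. It is again a space of quasi-polynomials, and its degrees and exponents are
given by the exponents and degrees of $V$. This is a form of Wilson's bispectral
involution \cite{W}.

In this paper we replace $\bis$ by an arbitrary automorphism or anti-automorphism
of $A$. The module $A/AD$ is built from the simple modules $A/A\ell$ with
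$\ell=x-z_a$ and $\ell=\p-\la_i$. We allow any sequence $\ell_1,\dots,\ell_n$ of
automorphic images of $\p$ in their place, and prove the following.

\begin{enumerate}
\item[$\bullet$] The resulting class of operators is preserved by all automorphisms
and anti-automorphisms, with an explicit rule for the exponents. It contains the
operators of all spaces $\langle p_{ij}e^{P_i}\rangle$ with polynomial $P_i$, and
the integral transform extends to these spaces (Theorems \ref{thm sym} and
\ref{thm int}).
\item[$\bullet$] There are finitely many operators with given exponents. Their
number, with multiplicities, is the multiplicity of an irreducible representation
in a symmetric algebra. No genericity is assumed (Theorem \ref{thm count}).
\item[$\bullet$] If the $\ell_k$ are linear in $x$ and $\p$, then every element of
$SL_2(\C)\ltimes\C^2$ gives a correspondence between admissible critical points of
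two master functions. The corresponding Bethe vectors are nonzero and proportional
(Theorems \ref{thm crit} and \ref{thm bethe}). Nonlinear automorphisms give no
further dualities between master functions of this kind (Proposition
\ref{prop only}).
\end{enumerate}

\medskip\noindent
{\bf Example.} Let $\ell_k=\alpha_k\p+\beta_kx+\gamma_k$, $k=1,2,3$. Assume that the
$\alpha_k$ and the numbers $c_{ij}=\alpha_i\beta_j-\alpha_j\beta_i$, $i<j$, are
nonzero. Write $\ell_k=\alpha_k(\p-P_k'(x))$ and consider the master function
$$
\Phi(t_1,t_2)=\frac{\exp\big(P_2(t_1)-P_1(t_1)+P_3(t_2)-P_2(t_2)\big)}{t_1-t_2}\ .
$$
In terms of $\eta=\alpha_2/(t_1-t_2)$, the critical point equations reduce to
$$
c_{13}\,\eta^2-(\gamma_1c_{23}-\gamma_2c_{13}+\gamma_3c_{12})\,\eta+c_{12}c_{23}=0\ .
$$
The Bethe vector is proportional to the polynomial $X_{12}X_{23}-\eta X_{13}$ in
auxiliary variables $X_{ij}$. An affine change of $x,\p$ with determinant one
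changes $\Phi$ and its critical points. It changes neither the quadratic equation
nor these polynomials.

\medskip

The conjecture of \cite{MTV1} on Bethe vectors was essentially settled in
\cite{MTV2}, where the two dual Bethe algebras were shown to coincide. Spaces
$\langle p_i e^{\la_ix}\rangle$ with given exponents were counted in \cite{MTV4}.
The duality has since been extended to irregular singularities \cite{VY} and to
superalgebras \cite{CL}; see also \cite{FRU}. The dualities in \cite{MTV2,VY,CL}
all come from the involution $\bis$.

The $SL_2$ symmetry, and the idea of reading one system in several ways, are due
to Boalch \cite{Bo}, who found them for isomonodromy equations. Rembado \cite{Re}
lifted the symmetry to the quantized equations. Yamakawa \cite{Y} quantized
Boalch's systems by means of Manin matrices and Talalaev's determinant, so we
claim no novelty for the commuting operators of Section \ref{sec univ}.
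Automorphisms of $A$ were related to Wilson's Grassmannian in \cite{BW}. The
proofs in Section \ref{sec spaces} are short once the class of operators has been
chosen, and for the Fourier transform they are close to the general theory of
\cite{Ma}. The main new points are the count, which is of Heine--Stieltjes kind
(cf.\ \cite{Sh}), and the duality of critical points and Bethe vectors. We prove
that the multiplicities in the count are generically equal to one only for lines,
each taken once.

\medskip

Section \ref{sec spaces} introduces the class of operators and the integral
transform. The operators are counted in Section \ref{sec number}. Master functions
are treated in Section \ref{sec master} and Bethe vectors in Section
\ref{sec bethe}. The appendix proves a formula for an invariant of ideals of $A$.

\section{Spaces of functions and their operators}\label{sec spaces}

\subsection{Coordinates}
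Modules and ideals are left ones unless stated otherwise. A {\it symmetry} is an
automorphism or an anti-automorphism of $A$. Examples are $\bis$, the formal
conjugation $D\mapsto D^*$, and the {\it gauge transformations} $x\mapsto x$,
$\p\mapsto\p+f(x)$. By \cite{Di}, the group of automorphisms is generated by the
gauge transformations and the maps $x\mapsto x+f(\p)$, $\p\mapsto\p$.

We call $\ell\in A$ a {\it coordinate} if $\ell=\varphi(\p)$ for an automorphism
$\varphi$. To work {\it in the chart of $\ell$} means to apply $\varphi^{-1}$, so
that $\ell$ becomes $\p$. In this chart define the $A$-modules
$$
S_\ell=\C[x]\ \subset\ K_\ell=\C((x^{-1}))\ .
$$
The module $S_\ell\simeq A/A\ell$ is simple. Changing $\varphi$ or rescaling $\ell$
changes the chart by a map $\p\mapsto c\p$, $x\mapsto c^{-1}x+f(\p)$. Such a map is
realized on $\C((x^{-1}))$ by a dilation and an operator $e^{h(\p)}$ with $h(0)=0$.
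Hence the degree of an element of $K_\ell$ does not depend on these choices.

\begin{lem}\label{lem coord}
Let $\ell,m$ be nonproportional coordinates. In the chart of $\ell$, either $m$
equals $cx^e$ plus terms of lower degree in $x$, where $c\in\C^\times$ and $e\geq1$,
or $m=c+c'\p$, where $c,c'\in\C^\times$. In the second case set $e=0$. Then $m$ acts
on $K_\ell$ bijectively and raises all degrees by $e$.
\end{lem}

\begin{proof}
Let $a(\xi)x^e$ be the symbol of $m$ for the filtration by degree in $x$. Since
$\operatorname{ad}m$ is locally nilpotent, the Poisson bracket with this symbol is a
nonzero locally nilpotent derivation of $\C[x,\xi]$. The kernel of such a derivation
contains all factors of its nonzero elements. So $e\geq1$ forces $a$ to be constant.
If $e=0$, then $m=a(\p)$, and $\deg a=1$ because $A/Am$ is simple.
\end{proof}

Consequently,
\begin{equation}\label{ext}
\Hom(S_m,K_\ell)=\Ext^1(S_m,K_\ell)=0,\qquad \Hom(S_\ell,K_\ell)=\C,\qquad
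\Ext^1(S_\ell,S_\ell)=0 .
\end{equation}

\subsection{Operators of an $(\bl,\bn)$-type}
An {\it arrangement} is a sequence $\bl=(\ell_1,\dots,\ell_n)$ of pairwise
nonproportional coordinates. Write $S_k,K_k$ for $S_{\ell_k},K_{\ell_k}$. For
$i\neq k$, let $e_{ik}$ be the number by which $\ell_i$ raises degrees in $K_k$. Fix
$\bs N=(N_1,\dots,N_n)\in\Z_{\geq0}^n$ and set
$$
r_k=\sum_{i\neq k}N_ie_{ik}\ ,\qquad w_k=r_k-N_k\ .
$$
An {\it $(\bl,\bs N)$-module} is an $A$-module $E$ having a filtration
$$
0=E_0\subset E_1\subset\dots\subset E_n=E\ ,\qquad E_k/E_{k-1}\simeq S_k^{N_k}\ .
$$
The $S_k$ are pairwise nonisomorphic, so the filtration is unique. By \eqref{ext},
restriction identifies $\Hom(E,K_k)$ with $\Hom(E_k/E_{k-1},K_k)\simeq\C^{N_k}$.

If $s$ generates $E$, then the images of $s$ under these homomorphisms form an
$N_k$-dimensional subspace of $K_k$. The degrees $\nu_{k1}<\dots<\nu_{kN_k}$ of its
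nonzero elements are called the {\it exponents of $s$ at $\ell_k$}.

We say that $D\in A$ is {\it of the $(\bl,\bn)$-type} if $A/AD$ is an
$(\bl,\bs N)$-module and its generator $1$ has exponents $\bn=(\nu_{kb})$. Thus the
$\nu_{kb}$ are the degrees of the solutions of $Df=0$ in $K_k$. Let $Z(\bl,\bn)$ be
the set of such operators up to constant factors. The usual exponents of a
differential equation at a point will be called {\it local exponents}.

Filter $A$ by $\deg x=\theta$, $\deg\p=1-\theta$, where $0\leq\theta\leq1$. For a
nonzero ideal $I$, write $\gr I=f_I\,\mathfrak j_I$, where $f_I\in\C[x,\xi]$ and the
ideal $\mathfrak j_I$ has finite codimension. For $\theta=0,\frac12,1$, the divisor
of $f_I$ is the characteristic cycle of $A/I$, which is additive in exact sequences.
For these $\theta$, if $A/I$ is an $(\bl,\bs N)$-module, then
\begin{equation}\label{cycle}
f_I=\mathrm{const}\,\prod_{k}(\gr\ell_k)^{N_k}\ .
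\end{equation}

\begin{lem}\label{lem ind}
Let $D$ be of the $(\bl,\bn)$-type.
\begin{enumerate}
\item[(i)] In the chart of $\ell_k$, we have
$Dx^\rho=c\prod_{b=1}^{N_k}(\rho-\nu_{kb})\,x^{\rho+w_k}+\dots$, where $c\neq0$ and
the dots denote lower powers of $x$.
\item[(ii)] If $\ell_k=x-z$ and $w_k\geq0$, then $z$ is a regular singular point of
$D$ with local exponents $0,\dots,w_k-1$ and $-1-\nu_{kb}$, $b=1,\dots,N_k$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{cycle} and Lemma \ref{lem coord}, the part of $D$ of top degree in $x$ is
$x^{r_k}\p^{N_k}a(\p)$ with $a(0)\neq0$. Let $w$ be the maximum of $p-q$ over the
monomials $x^p\p^q$ of $D$. The monomials with $p-q=w$ add up to $x^w\chi(x\p)$ for a
nonzero polynomial $\chi$. We have $w\geq w_k$ and $\deg\chi\leq r_k-w\leq N_k$. All
the $\nu_{kb}$ are roots of $\chi$. Hence $\deg\chi=N_k$ and $w=w_k$, which is (i).

For (ii), take $\varphi(\p)=x-z$, $\varphi(x)=-\p$. Then $D$ has order $r_k$, and its
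indicial polynomial at $z$ is that of $\p^{w_k}\chi(-\p\,(x-z))$.
\end{proof}

\begin{theorem}\label{thm sym}
Let $g$ be a symmetry.
\begin{enumerate}
\item[(i)] If $g$ is an automorphism, set $g\bl=(g\ell_1,\dots,g\ell_n)$. Then $g$
maps $Z(\bl,\bn)$ bijectively onto $Z(g\bl,\bn)$.
\item[(ii)] If $g$ is an anti-automorphism, set $g\bl=(g\ell_n,\dots,g\ell_1)$. Then
$g$ maps $Z(\bl,\bn)$ bijectively onto $Z(g\bl,\bn^*)$, where the exponents $\bn^*$
at $g\ell_k$ are the numbers $-1-w_k-\nu_{kb}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) follows from the definitions. So it suffices to prove (ii) for the formal
conjugation. The functor $\Ext^1(\,\cdot\,,A)$ is exact and contravariant on modules
of finite length, and it sends $A/AD$ to the right module $A/DA$. Hence $A/AD^*$ has
a filtration with quotients $(A/A\ell_k^*)^{N_k}$ in the reverse order. The conjugate
of $x^w\chi(x\p)$ is $x^w\chi(-1-w-x\p)$. Now Lemma \ref{lem ind} gives the exponents.
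\end{proof}

\subsection{Example: Quasi-polynomials with polynomial phases}
Let $P_1,\dots,P_n$ be polynomials with distinct derivatives. Let
$$
V=\langle\,p_{ij}(x)e^{P_i(x)},\ i=1,\dots,n,\ j=1,\dots,N_i\,\rangle\ ,\qquad
N=\sum_iN_i\ ,
$$
where $N_i\geq1$ and the $p_{ij}$ are polynomials of degrees
$n_{i1}<\dots<n_{iN_i}$. If $P_i'$ is a constant, we denote it by $\la_i$ and assume,
as in \cite{MTV1}, that $n_{i1}>0$.

The monic operator with kernel $V$ has rational coefficients. Multiplying it by
their least common denominator $\prod_{a=1}^m(x-z_a)^{M_a}$ gives the {\it
regularized fundamental operator} $D$ of $V$. By \cite[Section 2.1]{MTV1}, we have
$M_a\leq N$, and the local exponents at $z_a$ have the form
$$
0,\dots,N-M_a-1,\quad N-M_a+m_{a1},\dots,N-M_a+m_{aM_a}\ ,
$$
where $0<m_{a1}<\dots<m_{aM_a}$. The kernel $V^\dagger$ of $D^*$ is spanned by the
functions
$$
\frac{\Wr(f_1,\dots,f_{N-1})}{\Wr(f_1,\dots,f_N)\,\prod_a(x-z_a)^{M_a}}\ ,
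$$
where $f_1,\dots,f_N$ runs over the bases of $V$, see \cite[Section 2.3]{MTV1}. Hence
$V^\dagger$ is a direct sum of subspaces $V_i^\dagger\subset\C(x)e^{-P_i}$ of
dimensions $N_i$.

\subsection{Integral transform}
Let $U$ be the span of the functions
$$
\int_Ce^{ux}f(x)\,dx\ ,\qquad f\in V_i^\dagger,\quad i=1,\dots,n\ .
$$
Here $C$ is either a small circle about some $z_a$ or, if $\deg P_i\geq2$, a path
that avoids the points $z_a$ and joins two sectors at infinity in which $e^{-P_i}$
decays. Set
$$
R=\sum_aM_a+\sum_iN_i\max(\deg P_i-1,0)\ .
$$

\begin{theorem}\label{thm int}
${}$
\begin{enumerate}
\item[(i)] The operator $D$ is of the $(\bl,\bn)$-type for
$$
\bl=(x-z_1,\dots,x-z_m,\ \p-P_1',\dots,\p-P_n')\ .
$$
Its exponents are $-1-N+M_a-m_{ab}$ at $x-z_a$, and $n_{ij}$ at $\p-P_i'$. Thus
Theorem \ref{thm sym} gives the type of $g(D)$ for every symmetry $g$.
\item[(ii)] For all $a,b$, there is a polynomial $q_{ab}$ of degree $m_{ab}$ with
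$q_{ab}(u)e^{z_au}\in U$.
\item[(iii)] We have $\dim U=R$. The operator $\bis(D)$, written in the variable $u$,
is the regularized fundamental operator of $U$ up to a constant factor.
\item[(iv)] The singular points of $U$ are the numbers $\la_i$. The local exponents
at $\la_i$ are $0,\dots,R-N_i-1$ and $R-N_i+n_{ij}$, $j=1,\dots,N_i$.
\end{enumerate}
\end{theorem}

If all the $P_i$ are linear, parts (ii)--(iv) are the main theorem of \cite{MTV1}.

\begin{proof}
Consider the homomorphism $A/AD\to\bigoplus_i(\C[x]e^{P_i})^{N_i}$ sending $1$ to
$(p_{ij}e^{P_i})$. It is surjective. Otherwise its image would be killed by a nonzero
homomorphism to some $\C[x]e^{P_i}$, and $p_{i1},\dots,p_{iN_i}$ would be dependent.
The kernel is a torsion $\C[x]$-module, hence a direct sum of modules $S_{x-z}$.
Formula \eqref{cycle} for the filtration by order shows that the kernel is
$\bigoplus_aS_{x-z_a}^{M_a}$. The exponents at $\p-P_i'$ are the $n_{ij}$ by
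definition, and those at $x-z_a$ are given by Lemma \ref{lem ind}. This proves (i).

By Theorem \ref{thm sym} and Lemma \ref{lem ind}, the local exponents of $D^*$ at
$z_a$ are $0,\dots,N-M_a-1$ and $-1-m_{ab}$. So $V^\dagger$ contains a function with
a pole of order $m_{ab}+1$ at $z_a$. Integrating it over the circle gives (ii).

The operators $\bis(D)$ in $u$ and $D$ in $x$ act on $e^{ux}$ in the same way.
Integration by parts gives $\bis(D)U=0$. By \eqref{cycle}, the operator $\bis(D)$ has
order $R$, and its leading coefficient is proportional to $\prod(u-\la_i)^{N_i}$.

Let us show that $\dim U\geq R$. By the duality used in Theorem \ref{thm sym}, the
module $A/AD^*$ has a submodule $E'\simeq\bigoplus_i(\C[x]e^{-P_i})^{N_i}$ with
torsion quotient. A function $f\in V_i^\dagger$ defines a homomorphism
$A/AD^*\to\C(x)e^{-P_i}$. Restriction to $E'$ embeds $V_i^\dagger$ in
$\Hom(E',\C[x]e^{-P_i})$. Let $x,\p$ act on functions of $u$ as $\p_u,-u$. Then each
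of our integrals is the value at $1$ of the homomorphism
$Q\mapsto\int_Ce^{ux}(Qf)\,dx$ defined on $A/AD^*$. A linear relation among the
integrals is therefore a relation among these homomorphisms.

For circles, the homomorphisms vanish on $E'$. For $\deg P_i\geq2$, the Laplace
integrals $\int_Ce^{ux-P_i(x)}dx$ over $\deg P_i-1$ paths joining consecutive sectors
are linearly independent. This is classical; see \cite{BE} for the general statement.
Hence the paths give $\sum_iN_i\max(\deg P_i-1,0)$ homomorphisms that are independent
on $E'$. Together with (ii), this gives $\dim U\geq R$. Thus $U=\ker\bis(D)$.

If the coefficients of $\bis(D)$ had a common factor $u-\la_i$, then $e^{\la_ix}$
would lie in $V$, contrary to $n_{i1}>0$. This proves (iii).

The number $w_k$ for the coordinate $\p-\la_i$ equals $R-N_i$. It is nonnegative,
since otherwise Lemma \ref{lem ind}(i) with $\rho=0$ would give $n_{i1}=0$. Now (iv)
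follows from Theorem \ref{thm sym} and Lemma \ref{lem ind}(ii).
\end{proof}

\section{The number of operators of a given type}\label{sec number}

\subsection{Statement}
Let $\bl$ be any arrangement, and let $\nu_{k1}<\dots<\nu_{kN_k}$ be any integers. Set
\begin{equation}\label{mu}
\mu_{kb}=\nu_{kb}-b+1+\sum_{i>k}N_ie_{ik}\ .
\end{equation}
The group $\prod_kGL_{N_k}$ acts on the symmetric algebra
$$
F=\Sym\Big(\bigoplus_{k<i}\big(\C^{N_i}\otimes(\C^{N_k})^*\big)^{\oplus e_{ik}}\Big)\ .
$$
Let $d(\bl,\bn)$ be the multiplicity in $F$ of the irreducible representation with
highest weights $(\mu_{kN_k},\dots,\mu_{k1})$, $k=1,\dots,n$.

\begin{theorem}\label{thm count}
The set $Z(\bl,\bn)$ is finite. The sum of the multiplicities of its points equals
$d(\bl,\bn)$.
\end{theorem}

The multiplicities are the local intersection numbers defined in Section
\ref{sec proof count}. They are positive integers.

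\begin{cor}\label{cor count}
An operator of the $(\bl,\bn)$-type exists if and only if $d(\bl,\bn)>0$. The set
$Z(\bl,\bn)$ has at most $d(\bl,\bn)$ elements.
\end{cor}

Here are three examples with all $N_k=1$. For
$\bl=(x-z_1,\dots,x-z_M,\p-\la_1,\dots,\p-\la_N)$, the number $d(\bl,\bn)$ is the
dimension of a weight subspace in a tensor product of symmetric powers of $\C^N$, in
agreement with \cite{MTV1,MTV4}. For pairwise nonparallel lines, it is a value of the
Kostant partition function of $\gl_n$. For $\bl=(\p^2-x,\ \p-x^2)$ we have $e_{21}=4$,
and we get $\binom{m+3}{3}$ operators having a solution $p(x)e^{x^3/3}$ with
$\deg p=m$.

For a nonzero ideal $I\subset A$, set $c(I)=\dim\C[x,\xi]/\mathfrak j_I$. This number
is nonnegative, and it vanishes if and only if $I$ is principal.

\begin{prop}\label{prop c}
The number $c(I)$ does not depend on $\theta$ and is invariant under automorphisms of
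$A$. If $s$ generates an $(\bl,\bs N)$-module and has exponents $\bn$, then
$c(\Ann s)=\sum_{k,b}\mu_{kb}$.
\end{prop}

The proof is given in the appendix. Apply the proposition to $s=(1,1)\in S_i\oplus S_k$,
taking the summands in both orders. This gives $e_{ik}=e_{ki}$.

\subsection{Normal form of a module with a generator}
Fix a chart $\varphi_k$ for each $\ell_k$. Set $x_k=\varphi_k(x)$, so that
$S_k=\C[x_k]$. Take vector spaces $G_k$ of dimensions $N_k$ and linear maps
$$
\xi_{ik}:\ G_i\to\C[x_k]_{<e_{ik}}\otimes G_k\ ,\qquad i>k\ ,
$$
where the subscript bounds the degree. Let $E_\xi$ be the module generated by
$\bigoplus_kG_k$ with the relations
$$
\ell_i\,g=\sum_{k<i}\xi_{ik}(g)\ ,\qquad g\in G_i\ .
$$
The relations are triangular. Hence $E_\xi=\bigoplus_k\C[x_k]\otimes G_k$ as a vector
space, and $E_\xi$ is an $(\bl,\bs N)$-module.

Every $(\bl,\bs N)$-module $E$ has this form for unique subspaces $G_k\subset E$.
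Indeed, suppose that $G_1,\dots,G_{i-1}$ have been found. By Lemma \ref{lem coord},
$\ell_i$ is injective on $E_{i-1}$, and $\bigoplus_{k<i}\C[x_k]_{<e_{ik}}G_k$ is a
complement to its image. Then $G_i$ must be the set of $g\in E_i$ such that $\ell_ig$
lies in this complement. This set projects isomorphically onto the kernel of $\ell_i$
in $E_i/E_{i-1}$, as required.

Let $\sigma_k:E_\xi\to K_k\otimes G_k$ be the homomorphism that is the identity on
$G_k$. It vanishes on $G_i$ for $i<k$. For $i>k$, its values on $G_i$ are found from
the relations by inverting $\ell_i$, so their coefficients are polynomial in $\xi$.

Fix an integer $B$ greater than all $\nu_{kb}$ and all $N_k$. Let $s=\sum_kp_k$ with
$p_k\in\C[x_k]\otimes G_k$. Then $\sigma_k(s)=p_k+\sum_{i>k}\sigma_k(p_i)$. So for any
$\pi_k\in\C[x_k]_{\leq B}\otimes G_k$, there is a unique $s\in E_\xi$ such that
\begin{equation}\label{s}
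p_k\equiv\pi_k\pmod{x_k^{B+1}}\ ,\qquad\deg\sigma_k(s)\leq B\ ,\qquad k=1,\dots,n\ .
\end{equation}
This element is polynomial in $\xi$ and $\pi$. The coefficients of $\pi_k$ and of the
$\xi_{ik}$ form a linear map
$$
\psi_k:\ W_k=\C^{B+1}\oplus\bigoplus_{i>k}G_i^{\oplus e_{ik}}\ \longrightarrow\ G_k\ .
$$

\begin{lem}\label{lem gen}
The element $s$ generates $E_\xi$ if and only if all the $\psi_k$ are surjective.
\end{lem}

\begin{proof}
Suppose that $\psi_k$ is not surjective. Replacing $G_k$ by the image of $\psi_k$
gives a proper submodule. It contains $s$, because the solution of \eqref{s} is unique.

Suppose that $s$ does not generate. Then $h(s)=0$ for a nonzero homomorphism
$h:E_\xi\to S_k$. We have $h=\eta\sigma_k$ with $0\neq\eta\in G_k^*$. We show by
induction on $i>k$ that $h(G_i)=0$ and $\eta\xi_{ik}=0$. For $g\in G_i$, the induction
hypothesis gives $\ell_ih(g)=\eta\xi_{ik}(g)$. The right side has degree less than
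$e_{ik}$, while $\ell_i$ raises the degree of a nonzero polynomial by $e_{ik}$. So both
sides vanish. Finally, $\eta p_k=h(s)=0$. Thus $\eta\psi_k=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm count}}\label{sec proof count}
If $\sum\mu_{kb}\neq0$, then $Z(\bl,\bn)$ is empty by Proposition \ref{prop c}, and
$d(\bl,\bn)=0$. Assume that $\sum\mu_{kb}=0$.

Let $X$ parametrize, up to isomorphism, collections of surjections $\psi_k$ together
with complete flags of quotients
$$
G_k=G_k^{N_k}\to\dots\to G_k^1\to G_k^0=0\ ,\qquad\dim G_k^b=b\ .
$$
Choosing the quotients $G_k^b$ of $W_k$ in the order $k=n,\dots,1$ and
$b=1,\dots,N_k$ presents $X$ as a tower of projective bundles. So $X$ is smooth and
projective, and the $G_k^b$ are vector bundles on it.

Let $b_k(r)$ be the number of indices $b$ with $\nu_{kb}<r$. The coefficients of
$x_k^r$ in $\sigma_k(s)$ define a section of the bundle
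$$
\mathcal V=\bigoplus_k\bigoplus_{r\leq B}G_k^{b_k(r)}\ .
$$
The section vanishes exactly when the image of $\sigma_k(s)$ in $K_k\otimes G_k^b$ has
degree at most $\nu_{kb}$ for all $k,b$. We have
$\operatorname{rank}\mathcal V=\sum(B-\nu_{kb})$ and
$\dim X=\sum_{k,b}(\dim W_k-b)$. These numbers are equal because $\sum\mu_{kb}=0$.

At a zero of the section, $s$ generates $E_\xi$ by Lemma \ref{lem gen}, and its
exponents satisfy $\nu'_{kb}\leq\nu_{kb}$. Proposition \ref{prop c} gives
$$
0\leq c(\Ann s)=\sum_{k,b}(\nu'_{kb}-\nu_{kb})\ .
$$
Hence $\bn'=\bn$ and $\Ann s=AD$ with $D\in Z(\bl,\bn)$. Conversely, an operator
$D\in Z(\bl,\bn)$ determines the maps $\psi_k$ by the uniqueness of the normal form.
It also determines the flags, since $(G_k^b)^*$ must be the space of $\eta$ with
$\deg\eta\sigma_k(s)\leq\nu_{kb}$. So the zero set is in bijection with $Z(\bl,\bn)$.

By \eqref{cycle} with $\theta=\frac12$, all these operators can be normalized to have
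the same part of top total degree. Then they lie in one affine space. Among the
operators $Q$ of at most this degree, $D$ spans the kernel of the map $Q\mapsto Qs$,
which is polynomial in $\xi,\pi$. Therefore $D$ is an injective morphism from the
reduced zero set, which is projective, to an affine space. Hence the zero set is finite.

Define the multiplicity of $D$ as the multiplicity of the corresponding zero. The sum
of the multiplicities is the integral of the top Chern class of $\mathcal V$
\cite{Fu}. This class is $\prod t_{kb}^{B-\nu_{kb}}$, where $t_{kb}$ is the first Chern
class of $\ker(G_k^b\to G_k^{b-1})$. The push-forward of a polynomial $f(t_{kb})$ along
the step $(k,b)$ of the tower is the coefficient of $t^{-1}$ in the expansion at
$t=\infty$ of
$$
f(t)\ t^{-B-1}\prod_{a<b}(t-t_{ka})\ \prod_{i>k}\prod_{a=1}^{N_i}(t-t_{ia})^{-e_{ik}}\ .
$$
So the integral is the coefficient of $\prod t_{kb}^{\mu_{kb}}$ in
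$$
\prod_k\prod_{a<b}\Big(1-\frac{t_{ka}}{t_{kb}}\Big)\ \cdot\
\prod_{k<i}\prod_{a,b}\Big(1-\frac{t_{ia}}{t_{kb}}\Big)^{-e_{ik}}\ .
$$
The second factor is the character of $F$. By the Weyl character formula, the
coefficient equals $d(\bl,\bn)$. \qed

\section{Master functions and critical points}\label{sec master}

\subsection{Arrangements of order one}
In this section and the next, all $N_k=1$. We write $\mu_k$ for $\mu_{k1}$ and
$Z[\bmu]$ for $Z(\bl,\bn)$, and we assume that $\sum\mu_k=0$. An anti-automorphism
changes $\bmu$ to $(-\mu_n,\dots,-\mu_1)$.

An arrangement is {\it of order one} if all the $\ell_k$ have order at most one. By
Lemma \ref{lem coord}, its members are then of two kinds. Some members
$\ell_{k_1},\dots,\ell_{k_N}$, $k_1<\dots<k_N$, are proportional to operators
$\p-P_1',\dots,\p-P_N'$. The other members $\ell_a$ are proportional to $x-z_a$ and are
called {\it vertical}. We assume that $N\geq1$.

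Let $\ep_1,\ep_2,\dots$ denote the standard basis vectors. For a vertical $\ell_a$, let
$h_a$ be the number of indices $i$ with $k_i<a$. Define $\Lambda_a\in\Z^N$ by
$$
\Lambda_a=-(\ep_1+\dots+\ep_{h_a})-\mu_a\ep_j\ ,\qquad
j=\begin{cases}h_a+1,&\mu_a\leq0,\\ h_a,&\mu_a>0.\end{cases}
$$
If $\mu_a\neq0$ and $j\notin\{1,\dots,N\}$, then $Z[\bmu]$ is empty by Corollary
\ref{cor count}. We exclude this case. Define functions $T_i$ and integers $l_i$, with
$l_0=l_N=0$, by
$$
T_i=e^{P_i}\prod_a(x-z_a)^{\Lambda_{ai}}\ ,\qquad
l_{i-1}-l_i=\mu_{k_i}-\#\{a:a>k_i\}-\sum_a\Lambda_{ai}\ ,
$$
where $a$ runs over the vertical indices. The {\it master function} depends on the
variables $t=(t^{(i)}_j)$, $i=1,\dots,N-1$, $j=1,\dots,l_i$. It is
$$
\Phi(t)=\prod_{i,j}\frac{T_{i+1}(t^{(i)}_j)}{T_i(t^{(i)}_j)}\
\prod_i\prod_{j<j'}\big(t^{(i)}_j-t^{(i)}_{j'}\big)^2\
\prod_i\prod_{j,j'}\big(t^{(i)}_j-t^{(i+1)}_{j'}\big)^{-1}\ .
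$$
If the vertical members come first and the $P_i$ are linear, this is the master
function of \cite{MTV1}, up to a factor independent of $t$.

We call $t$ {\it admissible} if its coordinates are distinct and differ from the $z_a$.
This condition is slightly stronger than the one in \cite{MTV1}. The {\it orbit} of $t$
under permutations of the lower indices is recorded by the polynomials
$y_i=\prod_j(x-t^{(i)}_j)$. Set $y_0=y_N=1$ and
\begin{equation}\label{Dt}
D_t=\prod_a(x-z_a)\ \Big(\p-\ln'\frac{T_1y_0}{y_1}\Big)\cdots
\Big(\p-\ln'\frac{T_Ny_{N-1}}{y_N}\Big)\ .
\end{equation}

\begin{lem}\label{lem fact}
Every $D\in Z[\bmu]$ is proportional to an operator \eqref{Dt} for unique monic
polynomials $y_1,\dots,y_{N-1}$. Their degrees are $l_1,\dots,l_{N-1}$. They depend
continuously on $D$ and on the constant terms of the $\ell_k$.
\end{lem}

\begin{proof}
Tensor the filtration of $E=A/AD$ with $\C(x)$. This gives a factorization of $D$, up
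to a constant, as
$$
\prod_a(x-z_a)\ (\p-\ln'g_1)\cdots(\p-\ln'g_N)\ ,\qquad g_i\in\C(x)e^{P_i}\ .
$$
Let $D_i$ be the product of the last $N-i$ factors. Let $f_i\in\C((x^{-1}))e^{P_i}$ be
the solution of $Df=0$ with leading coefficient $1$. For $j\neq i$, the $j$-th factor
is injective on $\C((x^{-1}))e^{P_i}$ and raises degrees by $e_{k_jk_i}$. Hence $g_i$ is
proportional to $D_if_i$. So the factorization is unique, and
$\deg(g_ie^{-P_i})=\mu_{k_i}-\#\{a:a>k_i\}$. By Lemma \ref{lem ind}(i), the
coefficients of $f_i$ are found from a recursion with nonzero denominators. This gives
continuity.

Set $H_i=g_{i+1}\cdots g_N$ and $y_i=H_i/(T_{i+1}\cdots T_N)$ for $0\leq i\leq N$. Then
$y_i$ is a rational function of degree $l_i$. It remains to show that it has no poles.

The function $H_i$ is the Wronskian of $\ker D_i$. Let $k$ be such that exactly $i$ of
$\ell_1,\dots,\ell_k$ are nonvertical. The annihilator of $1\in E/E_k$ lies in
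$\C(x)[\p]D_i$. If no $\ell_j$ with $j>k$ is proportional to $x-z$, then by
\eqref{cycle} this annihilator contains an operator whose leading coefficient does not
vanish at $z$. In that case $H_i$ is regular at $z$. So $H_i$ is regular outside the
points $z_a$, and
\begin{equation}\label{ord1}
\ord_{z_a}H_i\geq0\qquad\text{for }i\geq h_a\ .
\end{equation}
The same argument for $D^*$ shows that $\prod_{j\leq i}((x-z_a)g_j)^{-1}$ is regular at
$z_a$ for $i\leq h_a$. By Lemma \ref{lem ind}(ii), $\ord_{z_a}H_0=-\mu_a-h_a$. Hence
\begin{equation}\label{ord2}
\ord_{z_a}H_i\geq i-h_a-\mu_a\qquad\text{for }i\leq h_a\ .
\end{equation}
Inequalities \eqref{ord1} and \eqref{ord2} give
$\ord_{z_a}H_i\geq\sum_{j>i}\Lambda_{aj}$ for all $i$.
\end{proof}

\subsection{Symmetries relating two master functions}
A {\it line} is a coordinate of the form $\alpha\p+\beta x+\gamma$. A symmetry is {\it
linear} if it sends lines to lines. Linear automorphisms form the group
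$SL_2(\C)\ltimes\C^2$.

\begin{prop}\label{prop only}
Let $g$ be a symmetry such that $\bl$ and $g\bl$ are both of order one. Assume that
some $e_{ik}\neq0$. Then either $g$ preserves $\C[x]$, or there are gauge
transformations $h,h'$ such that $h\bl$ consists of lines and $h'gh^{-1}$ is linear.
\end{prop}

\begin{proof}
Composing with the formal conjugation, we may assume that $g$ is an automorphism. Set
$u=g^{-1}(x)$. Each $\ell_k$ has degree at most one in $x$ in the chart of $u$. Since
$e_{ik}=e_{ki}$ for any pair of coordinates, $u$ has degree at most one in $x$ in the
chart of each $\ell_k$. Let $q$ be the order of $u$.

If $q=0$, then $g$ preserves $\C[x]$. If $q=1$, a gauge transformation $h$ turns $u$
into $c\p$. Then the $h\ell_k$ have degree at most one in $x$, so they are lines. The
automorphism $gh^{-1}$ sends $c\p$ to $x$, and hence $x$ to $-c\p+f(x)$. A gauge
transformation $h'$ removes $f$.

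Let $q\geq2$. Then no $\ell_k$ is vertical. After a gauge transformation, $\ell_1$ is
proportional to $\p$. By Lemma \ref{lem coord}, $u=cx+f(\p)$ with $\deg f=q$. In the
chart of $\p-P_k'$, this element is $cx+f(\p+P_k')$. It has degree at most one in $x$
only if $P_k'$ is constant. So all $e_{ik}=0$, a contradiction.
\end{proof}

Thus all the dualities come from arrangements of lines.

\begin{theorem}\label{thm crit}
Let $\bl$ be an arrangement of lines.
\begin{enumerate}
\item[(i)] An admissible point $t$ is a critical point of $\Phi$ if and only if
$D_t\in Z[\bmu]$.
\item[(ii)] Let $t$ be an admissible critical point and $g$ a linear symmetry. There
is a unique orbit $\tilde t$ for the arrangement $g\bl$ such that $g(D_t)$ is
proportional to $D_{\tilde t}$. If $\tilde t$ is admissible, then it is a critical point
of the master function of $g\bl$, and $g^{-1}$ takes it back to the orbit of $t$.
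\end{enumerate}
\end{theorem}

\begin{proof}
Only two adjacent factors in \eqref{Dt} are singular at $\tau=t^{(i)}_j$. Their product
has the form
$$
\Big(\p+\frac1{x-\tau}-f_1\Big)\Big(\p-\frac1{x-\tau}-f_2\Big)
=(\p-f_1)(\p-f_2)+\frac{f_1-f_2}{x-\tau}\ ,
$$
where $f_1,f_2$ are regular at $\tau$ and
$f_2(\tau)-f_1(\tau)=\p\ln\Phi/\p t^{(i)}_j$. If $D_t\in A$, then its coefficient of
$\p^{N-2}$ has no pole at $\tau$, so $t$ is critical. The converse is proved in Section
\ref{sec proof bethe}. Part (ii) follows from (i), Theorem \ref{thm sym} and Lemma
\ref{lem fact}.
\end{proof}

\section{The $SL_2$ duality for Bethe vectors}\label{sec bethe}

\subsection{The universal operator}\label{sec univ}
Let $\ell_k=\alpha_k\p+\beta_kx+\gamma_k$, $k=1,\dots,n$, be an arrangement of lines.
Set $c_{ij}=[\ell_i,\ell_j]$. The algebra $F$ of Section \ref{sec number} is the
polynomial algebra in variables $X_{ij}$, where $i<j$ and $c_{ij}\neq0$. The variable
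$X_{ij}$ has weight $\ep_j-\ep_i$, and $d(\bl,\bn)$ is the dimension of the weight
subspace $F[\bmu]$.

Write $\p_{ij}=\p/\p X_{ij}$. Define an $n\times n$ matrix $L$ by
$$
L_{kk}=\ell_k\ ,\qquad L_{ji}=-X_{ij}\ ,\qquad L_{ij}=c_{ij}\,\p_{ij}\qquad(i<j)\ ,
$$
where $L_{ij}=L_{ji}=0$ if $c_{ij}=0$. The {\it universal operator} is
$$
\DD=\cdet L=\sum_{\sigma}\operatorname{sgn}(\sigma)\,L_{\sigma(1)1}\cdots L_{\sigma(n)n}
\ \in\ A\otimes\End F\ .
$$
It preserves weights. In each term, the $\ell_k$ stand in increasing order, and
$X_{ij}$ stands to the left of $\p_{ij}$.

For a linear symmetry $g$, the operator $g(\DD)$ is the universal operator of $g\bl$.
This is clear for automorphisms. For an anti-automorphism, identify $X_{ij}$ with the
variable attached to the pair $g\ell_j,g\ell_i$. Then the off-diagonal part of $L$ is
transposed and the order of the lines is reversed, which proves the claim.

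Since $[L_{ji},L_{ij}]=[L_{ii},L_{jj}]$, the matrix $L$ is a Manin matrix. That is,
$[L_{ij},L_{kl}]=[L_{kj},L_{il}]$ for all indices. We use four properties of Manin
matrices \cite{CF,CFR}. The row sums commute. The column determinant is unchanged by a
simultaneous permutation of rows and columns. Cramer's rule
$L^{\mathrm{adj}}L=(\cdet L)\,1$ holds. The column determinant is the product of those
of an invertible upper left block and of its Schur complement.

In the notation of Section \ref{sec master}, define for $i,j=1,\dots,N$ the currents
$$
J_{ij}(x)=\delta_{ij}\p-\alpha_{k_i}^{-1}L_{k_ik_j}
+\sum_a\frac{L_{k_ia}L_{ak_j}}{\alpha_{k_i}\beta_a\,(x-z_a)}\ .
$$
They do not involve $\p$. Taking the Schur complement of the vertical block, we get
\begin{equation}\label{schur}
\DD=\kappa\prod_a(x-z_a)\ \cdet\big(\delta_{ij}\p-J_{ij}(x)\big)\ ,\qquad
\kappa=\prod_i\alpha_{k_i}\prod_a\beta_a\ .
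\end{equation}
For $Y\in\gl_N$, set $Y(x)=\sum Y_{ij}J_{ij}(x)$. Then
\begin{equation}\label{current}
(x-x')\,[Y(x),Y'(x')]=[Y,Y'](x')-[Y,Y'](x)\ .
\end{equation}
Indeed, $[L_{ak_i},L_{k_ia}]=\alpha_{k_i}\beta_a$, so the residues at the points $z_a$
generate commuting copies of $\gl_N$. They commute with the polynomial parts of the
currents. The only nonzero commutators of polynomial parts are those of $J_{ij}$ with
$J_{ji}$, and they equal $P_j''-P_i''$.

By Talalaev's theorem \cite{Ta,CF}, relations \eqref{schur} and \eqref{current} imply
that the coefficients of $\DD$ commute. They are the Hamiltonians of a $\gl_N$ Gaudin
model with a pole of order at most three at infinity. The rank $N$, the points $z_a$
and the currents depend on the position of the arrangement in the plane. We call
$D\in A$ an {\it eigenvalue} if $\DD v=D\otimes v$ for some $v\neq0$.

\subsection{Bethe vectors}
Let $v_0\in F$ be the product, over the vertical indices $a$, of
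$X_{a,k_{h_a+1}}^{-\mu_a}$ if $\mu_a<0$ and of $X_{k_{h_a},a}^{\mu_a}$ if $\mu_a>0$. Then
\begin{equation}\label{hw}
J_{ij}(x)v_0=0\quad(i<j)\ ,\qquad J_{ii}(x)v_0=(\ln'T_i)\,v_0\ .
\end{equation}
For strictly lower triangular matrices $Y_j$, define $\Omega(\emptyset)=1$ and
\begin{align*}
\Omega(Y_1,t_1;\dots;Y_l,t_l)={}&\Omega(Y_2,t_2;\dots;Y_l,t_l)\,Y_1(t_1)\\
&+\sum_{j=2}^l\frac{\Omega(Y_2,t_2;\dots;[Y_1,Y_j],t_j;\dots;Y_l,t_l)}{t_1-t_j}\ .
\end{align*}
Order the coordinates of an admissible point $t$, and attach the matrix unit
$E_{i+1,i}$ to $t^{(i)}_j$. Applying the resulting operator $\Omega$ to $v_0$ gives a
vector $\omega(t)\in F[\bmu]$. For a critical point $t$, it is called the {\it Bethe
vector}. For tensor products of evaluation modules, the recursion gives the usual
weight function, as one sees by comparing the residues in $t_1$.

\begin{theorem}\label{thm bethe}
Let $\bl$ be an arrangement of lines.
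\begin{enumerate}
\item[(i)] The eigenvalues of $\DD$ on $F[\bmu]$ are exactly the elements of $Z[\bmu]$.
\item[(ii)] For fixed $\alpha_k,\beta_k$ and generic $\gamma_k$, the spectrum of $\DD$
on $F[\bmu]$ is simple, and $Z[\bmu]$ has exactly $\dim F[\bmu]$ elements.
\item[(iii)] For every admissible critical point $t$, the vector $\omega(t)$ is a
nonzero eigenvector with eigenvalue $\kappa D_t$.
\item[(iv)] Let $t$ and $\tilde t$ be admissible critical points related by a linear
symmetry as in Theorem \ref{thm crit}. Then their Bethe vectors are proportional.
\end{enumerate}
\end{theorem}

The critical points may be degenerate, and the lines may be parallel or concurrent. For
$\bl=(x-z_1,\dots,x-z_M,\p-\la_1,\dots,\p-\la_N)$ and the symmetry $\bis$, part (iv) is
the correspondence conjectured in \cite{MTV1}. A generic linear symmetry identifies the
same vectors with Bethe vectors of a $\gl_{N+M}$ model, whenever $\tilde t$ is
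admissible.

\subsection{The inverse of the universal operator}
The next lemma is a form of MacMahon's master theorem for Manin matrices, cf.\
\cite{GLZ}. Let $\mathcal Q$ be the skew field of fractions of $A$.

\begin{lem}\label{lem inv}
On $F[\bmu]$, the operator $\DD$ is invertible over $\mathcal Q$. Its inverse is a finite
sum of terms $\ell_n^{-m_n}\cdots\ell_1^{-m_1}\otimes C_{\bs m}$, where $m_k\geq1$ and
$C_{\bs m}\in\End F[\bmu]$.
\end{lem}

\begin{proof}
After a linear automorphism, we may assume that all $\alpha_k\neq0$. The row sums
$\zeta_i=\sum_jL_{ij}$ commute, and they are invertible as pseudodifferential operators
in $\p^{-1}$. Let $\GG$ be the component of weight zero of
$\zeta_n^{-1}\cdots\zeta_1^{-1}$. Here $L_{ij}$ has weight $\ep_i-\ep_j$.

By Cramer's rule, $\DD=\sum_i\Delta_i\zeta_i$, where $\Delta_i=L^{\mathrm{adj}}_{1i}$
has weight $\ep_1-\ep_i$. So $\DD\GG$ is the component of weight zero of
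$\sum_i\Delta_i\prod_{j\neq i}\zeta_j^{-1}$. In the weight of an entry outside the
$i$-th row, the coefficient of $\ep_i$ is nonpositive. Hence the terms with $i\neq1$
contribute nothing, and in the term with $i=1$ the entries $L_{j1}$ contribute nothing.
Therefore $\DD\GG$ equals the same product for $\ell_2,\dots,\ell_n$. By induction,
$\DD\GG=1$.

Now expand $\zeta_i^{-1}=\sum_{m\geq1}(\ell_i-\zeta_i)^{m-1}\ell_i^{-m}$. The
coefficient $C_{\bs m}$ of $\ell_n^{-m_n}\cdots\ell_1^{-m_1}$ in $\GG$ is a sum of
monomials in $X_{ij},\p_{ij}$ of weight zero and degree $\sum(m_k-1)$, with all
derivatives on the right. Weight subspaces of $F$ are finite-dimensional, so only
finitely many such monomials act nontrivially on $F[\bmu]$.
\end{proof}

\subsection{Proof of parts (i) and (ii)}\label{sec proof spec}
Let $D$ be an eigenvalue on $F[\bmu]$. Consider the submodules
$$
\mathcal M_k=\sum_{m_1,\dots,m_k\geq0}A\,\ell_k^{-m_k}\cdots\ell_1^{-m_1}\subset
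\mathcal Q\ ,\qquad\mathcal M_0=A\ .
$$
The module $\mathcal M_k/\mathcal M_{k-1}$ is a sum of quotients of modules
$A/A\ell_k^m$. By \eqref{ext}, it is a sum of copies of $S_k$. By Lemma \ref{lem inv},
$D^{-1}\in\mathcal M_n$. Hence $A/AD\simeq AD^{-1}/A$ embeds in
$\mathcal M_n/\mathcal M_0$, and it is an $(\bl,\bs N)$-module for some $\bs N$.

To find $N_k$ and the exponents, make $\ell_k=\p$ by a linear automorphism, and compute
$\DD x^\rho$. Let $r$ be the number of lines not parallel to $\ell_k$. The identity
permutation contributes $c\,(\rho+\sum_{j>k}e_{jk})\,x^{\rho+r-1}$, with $c\neq0$, and
lower powers. The transposition of $j$ and $k$ contributes
$-c\,X_{jk}\p_{jk}\,x^{\rho+r-1}$ if $j<k$, or $c\,X_{kj}\p_{kj}\,x^{\rho+r-1}$ if
$j>k$, and lower powers. Since $L_{ij}=0$ for parallel lines, the other permutations
contribute only lower powers. Thus
$$
Dx^\rho=c\,\Big(\rho+\sum_{j>k}e_{jk}-\mu_k\Big)\,x^{\rho+r-1}+\dots\ .
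$$
By Lemma \ref{lem ind} and \eqref{mu}, all $N_k=1$ and $D\in Z[\bmu]$. All eigenvalues
have the same part of top total degree, so distinct eigenvalues are not proportional.

Choose the $\gamma_k$ so that no three lines meet, multiply them by a parameter $\tau$,
and let $\tau\to\infty$. For a nonparallel pair $i<j$, translate the intersection point
of $\ell_i$ and $\ell_j$ to the origin. This does not change the span of the
coefficients of $\DD$. After the translation, $\tau^{2-n}\DD$ tends to a nonzero
multiple of $\ell_i\ell_j+c_{ij}X_{ij}\p_{ij}$. So the span contains operators tending to
each $X_{ij}\p_{ij}$. The latter have simple joint spectrum. Hence, for generic
$\gamma_k$, there are $\dim F[\bmu]$ distinct eigenvalues. By Corollary \ref{cor count},
they exhaust $Z[\bmu]$. This proves (ii), and (i) for generic $\gamma_k$.

The section of $\mathcal V$ in Section \ref{sec proof count} depends regularly on the
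$\gamma_k$ as long as the lines are distinct. Its zeros are isolated and
$\operatorname{rank}\mathcal V=\dim X$, so the zeros persist under perturbation. Hence
every $D\in Z[\bmu]$ is a limit of such operators for generic $\gamma_k$. A limit of
eigenvalues is an eigenvalue. This proves (i). \qed

\subsection{Proof of parts (iii) and (iv)}\label{sec proof bethe}

\begin{lem}\label{lem ba}
Let $t$ be an admissible critical point. Let $J_{ij}(x)$ be any rational functions with
operator values that are regular at the coordinates of $t$ and satisfy \eqref{current}
and \eqref{hw}. Then
\begin{equation}\label{ba}
\cdet\big(\delta_{ij}\p-J_{ij}(x)\big)\,\omega(t)=
\Big(\p-\ln'\frac{T_1y_0}{y_1}\Big)\cdots\Big(\p-\ln'\frac{T_Ny_{N-1}}{y_N}\Big)\,
\omega(t)\ .
\end{equation}
\end{lem}

\begin{proof}
Identity \eqref{ba} is known when $Y(x)=\sum_{b=1}^mY^{(b)}/(x-w_b)$ acts on a tensor
product of arbitrary Verma modules and $v_0$ is the product of their highest vectors.
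See \cite[Theorem 9.2]{MTV3}, or \cite[Theorem 3.3]{MM} for the formally conjugate
form. We reduce the lemma to this case.

Fix a generic point $x_0$. Let $\mathcal O$ be the algebra of rational functions of $w$
that vanish at infinity and have poles only at $x_0$ and at the coordinates of $t$. By
\eqref{current}, the rule $Y\otimes(x-w)^{-1}\mapsto Y(x)$ and its derivatives in $x$
define an action of $\gl_N\otimes\mathcal O$.

Take the coefficient of a power of $\p$ in the difference of the two sides of
\eqref{ba} at $x=x_0$. Using the commutation relations and \eqref{hw}, write it as
$uv_0$ with $u\in U(\mathfrak n^-\otimes\mathcal O)$, where $\mathfrak n^-$ is the
strictly lower triangular subalgebra. The element $u$ depends only on $x_0$, on $t$,
and on finitely many Taylor coefficients of the functions $\ln'T_i$ at these points.

For large $m$ and generic $w_1,\dots,w_m$, the weights of $m$ Verma modules can be
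chosen to give the same Taylor coefficients, including those entering the critical
point equations. By the known case, $u$ maps to zero in $U(\mathfrak n^-)^{\otimes m}$.
Evaluation at $w_1,\dots,w_m$ is injective on any given finite-dimensional subspace of
$\mathcal O$ when $m$ is large. So $u=0$ by the Poincar\'e--Birkhoff--Witt theorem.
\end{proof}

To see that $\omega(t)\neq0$ we use a nilpotent twist, an idea taken from \cite{FFR}.
Add a constant $\tau$ to all the currents $J_{i+1,i}$. This preserves \eqref{current}
and \eqref{hw}. The Bethe vector becomes a polynomial $\sum_j\tau^j\omega_j$, with
$\omega_0=\omega(t)$ and with top coefficient $v_0$. Let $j$ be the least index with
$\omega_j\neq0$. Lemma \ref{lem ba} for the twisted currents gives
$\DD\omega_j=\kappa D_t\otimes\omega_j$.

Take a nonzero weight component of $\omega_j$. Its weight is
$$
\bmu'=\bmu-\sum_ij_i\,(\ep_{k_{i+1}}-\ep_{k_i})\ ,\qquad\sum_ij_i=j\ .
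$$
By part (i), $D_t\in Z[\bmu']$. The weights $\bmu$ and $\bmu'$ give the same functions
$T_i$, so Lemma \ref{lem fact} shows that $\deg y_i=l_i-j_i$. Hence $j=0$. This proves
(iii). It also shows that $D_t\in Z[\bmu]$, which completes the proof of Theorem
\ref{thm crit}.

In (iv), the two Bethe vectors are eigenvectors of $\DD$ with the same eigenvalue. For
generic $\gamma_k$, they are proportional by (ii). In general, write $D_t$ as a limit of
operators for generic $\gamma_k$, as in Section \ref{sec proof spec}. By Lemma
\ref{lem fact}, these operators and their images under the symmetry give points tending
to $t$ and $\tilde t$. These points are eventually admissible, hence critical. Their
Bethe vectors are proportional, and so are the limits. \qed

\section{Appendix: Proof of Proposition \ref{prop c}}

The first assertion is known, cf.\ \cite{LM,BW}. We include the short argument. If
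$\theta'$ is close to $\theta$, then $\gr_{\theta'}I$ is the initial ideal of
$\gr_\theta I$ for the weight $\theta'$, see \cite[Section 2.1]{SST}. The initial ideal
of $f\mathfrak j$ is $\operatorname{in}(f)\operatorname{in}(\mathfrak j)$, and
$\operatorname{in}(\mathfrak j)$ has the same codimension as $\mathfrak j$. So $c(I)$ is
locally constant in $\theta$, hence constant. Each of Dixmier's generators preserves
the filtration with $\theta=0$ or the one with $\theta=1$. Hence $c(I)$ is invariant
under automorphisms.

For the second assertion, let $I_k=\{Q\in A:Qs\in E_k\}$. Then $I_n=A$ and
$I_0=\Ann s$. It suffices to prove that
\begin{equation}\label{step}
c(I_{k-1})-c(I_k)=\sum_b\mu_{kb}\ .
\end{equation}
Work in the chart of $\ell_k$. Write $I=I_k$, $I'=I_{k-1}$, $N=N_k$, $\nu_b=\nu_{kb}$ and
$r=\sum_{i>k}N_ie_{ik}$. Let $A_R$ be the space of operators of degree at most $R$ in $x$.

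By \eqref{cycle}, $f_I=a(\xi)x^r$ with $a(0)\neq0$, and $f_{I'}=\xi^Nf_I$. We have
$\gr I=\bigoplus_{R\geq r}a_R(\xi)\,x^R\,\C[\xi]$, where the $a_R$ are nonzero multiples
of $a$, and $a_R=a$ for all $R$ greater than some $R_0$. Thus
$c(I)=\sum_R\deg(a_R/a)$, and similarly for $I'$. So, for large $R$,
\begin{equation}\label{dim1}
\dim\,(I\cap A_R)/(I'\cap A_R)=c(I')-c(I)+N(R-r+1)\ .
\end{equation}

We compute the left side in a second way. Choose a basis $\sigma_1,\dots,\sigma_N$ of
$\Hom(E,K_k)$ such that $\sigma_b(s)$ has leading term $x^{\nu_b}$. The map
$$
\phi:A\to K_k^N\ ,\qquad\phi(Q)=\big(Q\sigma_1(s),\dots,Q\sigma_N(s)\big)\ ,
$$
induces an isomorphism $I/I'\to S_k^N$. So the left side of \eqref{dim1} equals
$\dim\phi(I\cap A_R)$.

Let $\Gamma_R\subset K_k^N$ consist of the vectors whose $b$-th component has degree at
most $\nu_b+R$ for every $b$. Then $\phi(A_R)\subset\Gamma_R$. Increase $R_0$ so that
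$R_0\geq0$ and $\nu_b+R_0\geq0$ for all $b$. For large $R$,
$$
\phi(I\cap A_R)\cap\Gamma_{R_0}=S_k^N\cap\Gamma_{R_0}\ ,
$$
and this space has dimension $\sum_b(\nu_b+R_0+1)$.

The spaces $I\cap A_R$ and $A_R$ have the same image in $\Gamma_R/\Gamma_{R_0}$. Indeed,
the choice of $R_0$ gives $a(\p)^{R-R_0}A_R\subset(I\cap A_R)+A_{R_0}$. The operator
$a(\p)$ is invertible on the finite-dimensional space $\Gamma_R/\Gamma_{R_0}$ and
preserves the image of $A_R$.

This image is spanned by the vectors $\phi(x^{w+q}\p^q)\in\Gamma_w$ with $R_0<w\leq R$
and $0\leq q\leq R-w$. The class of such a vector in $\Gamma_w/\Gamma_{w-1}=\C^N$ has
coordinates $\nu_b(\nu_b-1)\cdots(\nu_b-q+1)$. The $\nu_b$ are distinct. So, for fixed
$w$, these classes are independent if $w\geq R-N+1$, and they span $\C^N$ if
$w\leq R-N+1$. Hence the image has codimension $N(N-1)/2$ in $\Gamma_R/\Gamma_{R_0}$.
We obtain
$$
\dim\phi(I\cap A_R)=\sum_b(\nu_b+R+1)-\frac{N(N-1)}2\ .
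$$
Comparison with \eqref{dim1} gives $c(I')-c(I)=\sum_b(\nu_b-b+1+r)$, which is
\eqref{step}. \qed

\end{document}
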